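\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\disp}[1]{#1\text{-}\mathrm{disp}}

\title{Rounding Dispersion Distances on Graphs\\ by Following a Single Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $\delta$-dispersion one places as many points as possible on a graph with
unit-length edges, at vertices or inside edges, keeping all pairwise distances
at least $\delta$. Hartmann and Lendl proved that the optimum does not change
when $\delta$ is rounded up to the next fraction with numerator at most $2L+2$,
where $L$ bounds the length of the paths in the graph.

We give a short and elementary proof. An extremal placement of the points
yields an infinite walk, and two repeated vertices on this walk determine the
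numerator. The argument lowers the bound from $2L+2$ to $2L-1$ for $L\ge 2$,
which is best possible. The rounded point set is computed by one linear
program.
\end{abstract}

\section{Introduction}

Let $G$ be a graph, and regard each of its edges as a segment of length one.
The points of these segments form a metric space $P(G)$ under the
shortest-path distance $d$. For a real $\delta>0$, a set $S\subseteq P(G)$ is
\emph{$\delta$-dispersed} if $d(p,q)\ge\delta$ for all distinct $p,q\in S$.
The largest size of such a set is written $\disp{\delta}(G)$. As $\delta$
grows, this number decreases in steps. The subject of this paper is the set of
distances at which a step can occur.

\subsection{Known and related results}

Tamir~\cite{Tamir91} studied the placement of mutually distant facilities on
the edges of a network. For unit lengths and fixed rational $\delta$,
Grigoriev, Hartmann, Lendl and Woeginger~\cite{GHLW} showed that computing
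$\disp{\delta}(G)$ takes polynomial time if the numerator of $\delta$ is $1$
or $2$, and is NP-hard otherwise.

The closest work is that of Hartmann and Lendl~\cite{HL}. Their main theorem
says that steps occur only at fractions with numerator at most $2L+2$, where
$L$ bounds the length of the (not necessarily induced) paths in $G$. It
underlies their algorithms for bounded treewidth and treedepth, and Hartmann
and Marx~\cite{HM} use it to handle irrational distances. The proof
in~\cite{HL}, which is the only one we know of, pushes all points apart
simultaneously. It assigns signed velocities along chains of points, proves
that different chains give consistent velocities, and bounds the number of
pushing steps by a potential that tracks three kinds of events.

Two results of a similar form are known for other problems.
Tamir~\cite{Tamir87} expressed the optimal radius of the continuous $p$-center
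problem as the length of an Euler tour of a subgraph divided by an integer. In
circular colouring, every optimal colouring has a \emph{tight cycle}, and this
bounds the numerator of the circular chromatic number; see the
survey~\cite{Zhu}. Naserasr, Wang and Zhu~\cite[Section~3]{NWZ} give that
argument for signed graphs.

\subsection{Our contribution}

We prove the rounding theorem of~\cite{HL} from first principles, with the
bound $2L$ in place of $2L+2$ (Section~\ref{sec:rounding}). The proof moves
just one point, by a small amount, so no movements have to be coordinated. It
then follows one walk in $G$ and applies the pigeonhole principle twice.

Two ingredients are borrowed. Chains of points at distance exactly $\delta$,
and the tracking of edge positions along them, already appear in~\cite{HL}.
Choosing a solution with the fewest tight pairs and perturbing one element is
the device of the tight cycle argument, as in~\cite{NWZ}. The step that
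shortens the proof is to record, along the walk, the distance to the nearest
facility. This distance is a periodic function of time, but it depends only on
the current vertex. Hence every repeated vertex gives a congruence.

The proof has two further consequences.
\begin{itemize}
\item As in~\cite{HL}, a given dispersed set can be rounded in polynomial
time. One linear program suffices, and every point stays on its edge
(Section~\ref{sec:algo}).
\item For $L\ge2$ the bound on the numerator can be lowered to $2L-1$, and no
further (Section~\ref{sec:sharp}).
\end{itemize}

\section{Preliminaries}

Graphs are finite, simple and connected, and have at least one edge. An edge,
viewed as a subset of $P(G)$, includes its two end vertices. A \emph{path in
$P(G)$} is a curve without self-intersections. Two given points are joined by
only finitely many such paths. For $x\in P(G)$ and a finite set $S$, let
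$d(x,S)=\min_{p\in S}d(x,p)$.

A \emph{walk in $G$} is a sequence of vertices in which consecutive vertices
are adjacent. Throughout, $L\ge1$ is an integer such that no path in $G$ has
more than $L$ edges. Thus any $L+2$ consecutive vertices of a walk include
some vertex twice.

For an integer $N\ge1$, let
\[
  F_N=\bigl\{\tfrac ab \bigm| a,b \text{ positive integers},\ a\le N\bigr\}.
\]
For $0<\delta\le N$, the set $F_N\cap[\delta,\infty)$ is finite and non-empty,
so it has a smallest element. For $\delta>N$ it is empty, and there is nothing
to round to.

\section{Rounding the Distance}
\label{sec:rounding}

Two examples show where the fractions come from. On a cycle of length $\ell$,
the best way to place $b\ge 2$ points has distance $\ell/b$. On a path of
length $\ell$, the best way to place $b+1$ points also has distance $\ell/b$.
In both cases one can travel from point to point forever, in hops of equal
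length, either by circling or by bouncing between the ends. We will find such
a tour in every graph.

\begin{theorem}\label{thm:rounding}
Let $N\ge 2L$ be an integer and let $0<\delta\le N$. Let $\delta^\star$ be the
smallest element of $F_N$ with $\delta^\star\ge\delta$. Then
$\disp{\delta}(G)=\disp{\delta^\star}(G)$.
\end{theorem}

The theorem of Hartmann and Lendl is the case $N=2L+2$.

\subsection{Overview}

Fix edges $e_1,\dots,e_k$ with $k\ge2$, not necessarily distinct. A
\emph{placement} is a tuple $(p_1,\dots,p_k)\in e_1\times\dots\times e_k$, and
its \emph{spread} is $\min_{i<j}d(p_i,p_j)$. The spread is a continuous
function on a compact set, so it attains a maximum $\sigma$. We have
$\sigma>0$, since the points can be chosen distinct.

\begin{lemma}\label{lem:spread}
The maximum spread $\sigma$ belongs to $F_{2L}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rounding} from Lemma~\ref{lem:spread}]
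Every $\delta^\star$-dispersed set is $\delta$-dispersed. Conversely, let
$\{p_1,\dots,p_k\}$ be $\delta$-dispersed, where we may assume $k\ge2$. For
each $i$ choose an edge $e_i$ containing $p_i$. For these edges,
$\sigma\ge\delta$ and $\sigma\in F_{2L}\subseteq F_N$. Hence
$\sigma\ge\delta^\star$, and a placement of spread $\sigma$ is a
$\delta^\star$-dispersed set of size $k$.
\end{proof}

The rest of this section proves Lemma~\ref{lem:spread}.

\subsection{Tight Paths}

Among the placements of spread $\sigma$, choose one with the fewest pairs at
distance exactly $\sigma$. Let $S$ be its set of points. A path in $P(G)$ is
\emph{tight} if it has length $\sigma$ and joins two distinct points of $S$.
Tight paths exist, and each is a shortest path between its ends.

\begin{lemma}\label{lem:both}
Let $p\in S$ be an end of a tight path. If $p$ lies in the interior of an
edge, then tight paths leave $p$ in both directions.
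\end{lemma}

\begin{proof}
Suppose that no tight path leaves $p$ towards the end vertex $v$ of its edge.
Then the finitely many paths from $p$ to $S\setminus\{p\}$ that start towards
$v$ are all longer than $\sigma$. Choose
$0<\varepsilon<\min\{\sigma,d(p,v)\}$ such that they are all longer than
$\sigma+\varepsilon$. Move $p$ by $\varepsilon$ towards $v$, and call the new
point $p'$.

Let $q\in S\setminus\{p\}$, and let $Q$ be a shortest path from $p'$ to $q$.
If $Q$ passes through $p$, its length is at least $\varepsilon+\sigma$.
Otherwise the segment from $p$ to $p'$, followed by $Q$, is a path from $p$ to
$q$ that starts towards $v$. That path is longer than $\sigma+\varepsilon$. In
both cases $d(p',q)>\sigma$.

So replacing $p$ by $p'$ gives a placement that still has spread at least
$\sigma$, but has fewer pairs at distance exactly $\sigma$. This contradicts
our choice.
\end{proof}

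\subsection{The Walk}

Write $\|s\|$ for the distance from a real number $s$ to the nearest integer
multiple of $\sigma$.

\begin{lemma}\label{lem:walk}
There are an infinite walk $v_0,v_1,v_2,\dots$ in $G$ and a real number $t$
such that $d(v_i,S)=\|t+i\|$ for all $i\ge0$.
\end{lemma}

\begin{proof}
Start at time $0$ at one end of a tight path, and travel along it at unit
speed. On reaching the last point of a tight path, continue as follows. If
that point is a vertex, return along the same path. If it is inside an edge,
keep the direction of travel and follow a tight path provided by
Lemma~\ref{lem:both}. Let $\gamma(s)$ be the position at time $s\ge0$.

The tour $\gamma$ never turns around inside an edge. So if $t$ is the first
time at which it is at a vertex, then the points $v_i=\gamma(t+i)$ are
vertices and form a walk in $G$.

Between consecutive multiples of $\sigma$, the tour traverses one tight path.
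At time $s$, the nearer end $p$ of this path is therefore at distance
$\|s\|\le\sigma/2$ from $\gamma(s)$. Every other $q\in S$ satisfies
\[
  d(\gamma(s),q)\;\ge\; d(p,q)-\|s\|\;\ge\;\sigma-\|s\|\;\ge\;\|s\|.
\]
Hence $d(\gamma(s),S)=\|s\|$ for all $s\ge 0$.
\end{proof}

\subsection{Two Repetitions}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
We must find a positive integer $a\le2L$ that is a multiple of $\sigma$. Take
the walk of Lemma~\ref{lem:walk}, and call $(i,j)$ a \emph{repetition} if
$i<j$ and $v_i=v_j$. A repetition has $\|t+i\|=\|t+j\|$, that is,
$t+i\equiv\pm(t+j)\pmod\sigma$. So it satisfies
\begin{equation}\label{eq:alt}
  j-i\equiv0\pmod\sigma \qquad\text{or}\qquad i+j\equiv-2t\pmod\sigma .
\end{equation}

Let $(i,j)$ be a repetition with $j-i$ minimum. The $L+2$ vertices
$v_{i+1},\dots,v_{i+L+2}$ contain another repetition $(i',j')$. Since $G$ has
no loops,
\[
  2\;\le\; j-i\;\le\; j'-i'\;\le\; L+1 .
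\]
If $j-i$ or $j'-i'$ is a multiple of $\sigma$, take it as $a$. Then
$a\le L+1\le2L$.

Otherwise both repetitions satisfy the second congruence in~\eqref{eq:alt}.
Subtracting one from the other shows that
\[
  a=(i'-i)+(j'-j)
\]
is a multiple of $\sigma$. From $i<i'$, $\;j-i\le j'-i'$, $\;j'\le i+L+2$ and
$j\ge i+2$ we get
\begin{equation}\label{eq:shift}
  1\;\le\; i'-i\;\le\; j'-j\;\le\; L .
\end{equation}
Hence $0<a\le2L$.
\end{proof}

This completes the proof of Theorem~\ref{thm:rounding}.

\section{Algorithmic Implications}
\label{sec:algo}

Once every point is assigned to an edge, maximizing the spread is a routine
linear program. We use the fact that an optimal solution of a feasible and
bounded linear program with rational data can be found in time polynomial in
its encoding length~\cite{Khachiyan}. This is the only external result used in
the paper.

\begin{theorem}\label{thm:algo}
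Let $\delta$ and $\delta^\star$ be as in Theorem~\ref{thm:rounding}. Given $G$
and a $\delta$-dispersed set of size $k$, a $\delta^\star$-dispersed set of
size $k$ can be computed in time polynomial in $k$ and $|V(G)|$.
\end{theorem}

\begin{proof}
Assume $k\ge2$, and let $e_i=\{u_i,w_i\}$ be an edge containing the $i$-th
given point. Name the end vertices so that $u_i=u_j$ whenever $e_i=e_j$.
Describe a point on $e_i$ by its distance $x_i$ from $u_i$, and put
$\ell_i(u_i)=x_i$ and $\ell_i(w_i)=1-x_i$. Maximize $z$ subject to
\begin{align*}
  0\le x_i&\le1 &&\text{for all } i,\\
  x_j-x_i&\ge z &&\text{for } i<j \text{ with } e_i=e_j,\\
  \ell_i(y)+d(y,y')+\ell_j(y')&\ge z
     &&\text{for } e_i\ne e_j,\ y\in\{u_i,w_i\},\ y'\in\{u_j,w_j\}.
\end{align*}
Two points on the same edge have distance $|x_j-x_i|$. For two points assigned
to different edges, the distance is the least of the four sums in the last
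line. So a feasible solution is a placement of spread at least $z$.
Conversely, sorting the points assigned to each edge turns any placement into
a feasible solution in which $z$ is its spread.

The optimum is therefore $\sigma$, and $\sigma\ge\delta^\star$ by the proof of
Theorem~\ref{thm:rounding}. The program has $k+1$ variables, $O(k^2)$
constraints, and integer coefficients of absolute value $O(|V(G)|)$.
\end{proof}

The algorithm reads only the edges on which the given points lie. In
particular, it performs no arithmetic on $\delta$ or on the given positions,
which may be irrational.

\section{The Optimal Bound on the Numerator}
\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
For every $L\ge2$, Theorems~\ref{thm:rounding} and~\ref{thm:algo} also hold
for $N=2L-1$, while Theorem~\ref{thm:rounding} fails for $N=2L-2$.
\end{theorem}

\begin{proof}
For the first claim it suffices to show $\sigma\in F_{2L-1}$. In the first
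case of the proof of Lemma~\ref{lem:spread} we have $a\le L+1\le2L-1$. In the
second case we are done unless $a=2L$. Then~\eqref{eq:shift} gives
$i'-i=j'-j=L$, which together with $j'\le i+L+2$ forces $j=i+2$ and $j'=i'+2$.
So the tour $\gamma$ turns around at the times $t+i+1$ and $t+i'+1$. It can
turn around only at an end of a tight path, so both times are multiples of
$\sigma$. Hence so is their difference $L$, and $\sigma\in F_L$.

For the second claim, let $G$ be a triangle with a path of length $L-2$
attached at one vertex. It has $L+1$ vertices, so no path has more than $L$
edges. Any two points of the triangle are within distance $\frac32$, so all
distances in $P(G)$ are at most $\delta=(L-2)+\frac32=\frac{2L-1}{2}$. This
value is attained by the free end of the path and the midpoint of the opposite
edge of the triangle. Thus $\disp{\delta}(G)\ge2$, while $\disp{\delta'}(G)=1$
for all $\delta'>\delta$. Now $\delta\le 2L-2$, and $\delta\notin F_{2L-2}$
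because $\frac{2L-1}{2}$ is in lowest terms. So for $N=2L-2$ we get
$\delta^\star>\delta$ and $\disp{\delta^\star}(G)<\disp{\delta}(G)$.
\end{proof}

\end{document}
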